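# Sundaram's decomposition of the regular representation is binary expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundaram proved that the regular representation of $S_n$ is a sum of exterior powers of modules $Lie_k^{(2)}$ induced from cyclic groups. She also computed the symmetric and exterior powers of the modules $Lie_k^S$ for every set $S$ of primes. We prove these results in less than a page by listing the orbits of words under rotation. No character values or arithmetic functions are needed. The decomposition of the regular representation becomes Euler's identity $(1+y)(1+y^2)(1+y^4)\cdots=1/(1-y)$, applied once for each Lyndon word.

## 1. The theorem

We use the standard notation $h_n,e_n,p_n,\omega$ for symmetric functions in $x_1,x_2,\dots$. Square brackets denote plethysm, and $\operatorname{ch}$ is the Frobenius characteristic [M, Ch. I]. Representations are complex.

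Put $H=\sum_{r\ge0}h_r$ and $E=\sum_{r\ge0}e_r$. Let $F=\sum_{n\ge1}f_n$, with $f_n$ homogeneous of degree $n$. For a partition $\lambda$ with $m_i$ parts equal to $i$, put
$$H_\lambda[F]=\prod_i h_{m_i}[f_i],\qquad E_\lambda[F]=\prod_i e_{m_i}[f_i].$$
Then $H[F]=\sum_\lambda H_\lambda[F]$ and $E[F]=\sum_\lambda E_\lambda[F]$.

Let $S$ be a set of primes, and let $P(S)$ be the set of positive integers whose prime factors all lie in $S$. Let $Q_n$ be the largest divisor of $n$ in $P(S)$. Let $C_n\le S_n$ be generated by $c=(1\,2\,\cdots\,n)$. Define
$$\zeta_n=e^{2\pi iQ_n/n},\qquad Lie_n^S=\operatorname{ch}\operatorname{Ind}_{C_n}^{S_n}(c\mapsto\zeta_n),\qquad Lie^S=\sum_{n\ge1}Lie_n^S .$$
Write $Lie^{(2)}=Lie^{\{2\}}$ and $Lie=Lie^{\emptyset}$. The latter is the classical Lie representation, in its usual form as an induced module.

**Theorem 1 (Sundaram).** *For every set $S$ of primes,*
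$$H[Lie^S]=\prod_{m\in P(S)}\frac1{1-p_m},\qquad E[Lie^S]=\prod_{m\in P(S)}\frac{1-p_{2m}}{1-p_m}. \tag{1}$$
*In particular, $E[Lie^{(2)}]=(1-p_1)^{-1}$. That is, for every $n$,*
$$\sum_{\lambda\vdash n}E_\lambda[Lie^{(2)}]=p_1^n=\operatorname{ch}\mathbb C[S_n]. \tag{2}$$

Since characters determine representations, (2) is the decomposition of the regular representation in [S2, Theorem 2.5], the main result of that paper.

The formulas (1) are in [S2, Theorems 3.5 and 3.9]. When $2\in S$, the second product cancels to the form given there, namely $\prod(1-p_m)^{-1}$ over odd $m\in P(S)$. The left sides of (1) are characteristics of representations, so both products are Schur positive.

## 2. Previous proofs and what is new

Sundaram's proof appears in [S2], and the results were published in [S3, S4]. The proof has five stages:

1. Foulkes' formula expands $Lie_n^S$ in power sums. The coefficients are Ramanujan sums, expressed through the Möbius and Euler functions.
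2. These coefficients are shown to come from one arithmetic function $\psi$, independent of $n$.
3. A general plethystic theorem [S1, Theorem 3.2] writes $H[Lie^S]$ and $E[Lie^S]$ as products. Up to sign, the exponents are the values of $\frac1n\sum_{d\mid n}\psi(d)t^{n/d}$ at $t=\pm1$.
4. A divisor-sum computation gives the values at $t=1$.
5. A recurrence [S1, Lemma 3.3] and a case analysis give the values at $t=-1$.

A second route can be read off from [S2, S4]. It combines the identity $Lie^S=\sum_{m\in P(S)}Lie[p_m]$ with Thrall's theorem $H[Lie]=(1-p_1)^{-1}$. There the first identity is itself derived from Foulkes' formula and Möbius-function computations. The recent papers of Hou [H] and Oh [O] prove new positivity results in this area and quote such identities as inputs. I know of no simpler proof of Theorem 1 in the literature than these two.

**What is new** is a proof that works with monomials instead of power sums and needs none of the five stages. It does not assume Thrall's theorem, the Poincaré–Birkhoff–Witt theorem or the Lyndon factorization theorem. It treats all $S$ at once, with no cases. It also leads to a bijective refinement of (2), given in Section 5.

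The ingredients are known, and I prove them below. Step 1 is the necklace description of characters induced from $C_n$; see Ahlbach and Swanson [AS], and Gessel and Reutenauer [GR] for the Lie case. Step 2 is Witt's identity [W], with its familiar logarithmic proof. The contribution is to see that these two consequences of a single orbit decomposition already give Sundaram's theorem.

## 3. Proof of Theorem 1

A *word* $u=u_1\cdots u_n$ is a finite sequence of positive integers. It has length $|u|=n$ and weight $x_u=x_{u_1}\cdots x_{u_n}$. The group $S_n$ permutes positions, and $c$ acts by rotation. Only finitely many words have a given weight, so all sums and products below make sense coefficientwise and may be rearranged.

Besides Frobenius reciprocity, we use the monomial descriptions of $\operatorname{ch}$ and of plethysm [M, I.7 and I.8].

* **(A)** Let $M^\alpha$ be the permutation module on the words of weight $x^\alpha$. The coefficient of $x^\alpha$ in $\operatorname{ch}V$ is $\langle\operatorname{ch}V,h_\alpha\rangle=\dim\operatorname{Hom}_{S_n}(V,M^\alpha)$.
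* **(B)** If $F=\sum_j y_j$ is a sum of nonconstant monomials, with repetitions allowed, then $H[F]=\prod_j(1-y_j)^{-1}$ and $E[F]=\prod_j(1+y_j)$.

Call a word of length $d\ge1$ *primitive* if its $d$ rotations are distinct. Let $\mathcal L$ consist of the lexicographically least word in each rotation orbit of primitive words. These are the *Lyndon words*.

If a word of length $n$ has exactly $d$ distinct rotations, then $d\mid n$ and the word is fixed by $c^d$. It is therefore $v^{n/d}$ for a unique primitive word $v$ of length $d$, and rotating it rotates $v$. Hence:

> $(*)$ Each rotation orbit of nonempty words contains $w^m$ for exactly one pair $(w,m)$ with $w\in\mathcal L$ and $m\ge1$. This orbit has $|w|$ elements, all of weight $x_w^m$.

**Step 1: eigenvalues on each orbit.** By (A) and Frobenius reciprocity, the coefficient of $x^\alpha$ in $Lie_n^S$ is the multiplicity of $\zeta_n$ as an eigenvalue of $c$ on $M^\alpha$.

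On the orbit of a word $w^m$ of length $n$, the rotation $c$ is a cycle of length $n/m$. Its eigenvalues on the span of this orbit are the $(n/m)$-th roots of unity, each once. Since $m\mid n$, we have
$$\zeta_n^{\,n/m}=1\iff m\mid Q_n\iff m\in P(S).$$
So the orbit contributes $x_w^m$ if $m\in P(S)$, and nothing otherwise:
$$Lie^S=\sum_{w\in\mathcal L}\ \sum_{m\in P(S)}x_w^m. \tag{3}$$

**Step 2: the size of each orbit.** The total weight of the words of length $n$ is $p_1^n$. By $(*)$,
$$-\log(1-p_1)=\sum_{|u|\ge1}\frac{x_u}{|u|}=\sum_{w\in\mathcal L}\sum_{m\ge1}|w|\,\frac{x_w^m}{m|w|}=-\sum_{w\in\mathcal L}\log(1-x_w).$$
Exponentiating, and replacing every $x_i$ by $x_i^m$, gives
$$\prod_{w\in\mathcal L}(1-x_w^m)=1-p_m\qquad(m\ge1). \tag{4}$$

**Step 3: multiply.** For $S=\{2\}$, apply (B), (3), uniqueness of binary expansion, and (4):
$$E[Lie^{(2)}]=\prod_{w\in\mathcal L}\prod_{k\ge0}\bigl(1+x_w^{2^k}\bigr)=\prod_{w\in\mathcal L}\frac1{1-x_w}=\frac1{1-p_1}.$$
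This proves (2). For arbitrary $S$, (B), (3) and (4) give
$$H[Lie^S]=\prod_{m\in P(S)}\prod_{w\in\mathcal L}\frac1{1-x_w^m}=\prod_{m\in P(S)}\frac1{1-p_m}.$$
Likewise, since $1+y=(1-y^2)/(1-y)$,
$$E[Lie^S]=\prod_{m\in P(S)}\prod_{w\in\mathcal L}\frac{1-x_w^{2m}}{1-x_w^m}=\prod_{m\in P(S)}\frac{1-p_{2m}}{1-p_m}.\qquad\blacksquare$$

## 4. The companion identities

Sundaram states (1) together with sign-twisted versions. She states (2) within a list of eight identities, with an assertion that they are equivalent in two groups of four [S2, Theorem 2.3]. We now deduce all of these statements. For $F=\sum_{n\ge1} f_n$, put
$$F^*=\sum_{n\ge1}(-1)^{n-1}\omega(f_n).$$

**Corollary 2.** *For every set $S$ of primes,*
$$H[(Lie^S)^*]=\prod_{m\in P(S)}(1+p_m),\qquad E[(Lie^S)^*]=\prod_{m\in P(S)}\frac{1+p_m}{1+p_{2m}}.$$

*Proof.* Let $\iota$ be the ring automorphism sending every $p_j$ to $-p_j$. It acts in degree $n$ as $(-1)^n\omega$, so $F^*=-\iota F$. It commutes with the substitution $p_j\mapsto p_{jk}$, so $p_k[F^*]=-\iota(p_k[F])$. Both $\log H$ and $\log E$ are linear in the $p_k$. Therefore
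$$H[F^*]=1/\iota(H[F]),\qquad E[F^*]=1/\iota(E[F]).$$
Now apply (1). $\blacksquare$

**Corollary 3.** *The following identities hold. Sums run over $\lambda\vdash n$, the number of parts of $\lambda$ is $\ell(\lambda)$, and $n\ge2$ in (c) and (d).*

| | $F=Lie$ | $F=Lie^{(2)}$ |
|---|---|---|
| (a) | $\sum H_\lambda[F]=p_1^n$ | $\sum E_\lambda[F]=p_1^n$ |
| (b) | $H[F^*]=1+p_1$ | $E[F^*]=1+p_1$ |
| (c) | $\sum(-1)^{n-\ell(\lambda)}E_\lambda[F]=0$ | $\sum(-1)^{n-\ell(\lambda)}H_\lambda[F]=0$ |
| (d) | $\sum E_\lambda[F]=2e_2p_1^{n-2}$ | $\sum H_\lambda[F]=\sum_{\text{all }\lambda_i\text{ powers of }2}p_\lambda$ |

*Moreover, the four identities in each column, taken for all such $n$, are equivalent as conditions on a series $F=p_1+f_2+f_3+\cdots$.*

The left column is classical. As [S2] explains, (a), (b) and (d) are due to Thrall, Cadogan and Lehrer respectively, and (c) expresses the acyclicity of the Whitney homology of the partition lattice.

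*Proof.* Rows (a) and (b) are cases of Theorem 1 and Corollary 2, with $S=\emptyset$ on the left and $S=\{2\}$ on the right. For $S=\{2\}$ the products telescope.

For (c), the identity $H\cdot\sum_r(-1)^re_r=1$ and its image under $\omega$ give
$$\sum_{\text{all }\lambda}(-1)^{\ell(\lambda)}E_\lambda[F]=\frac1{H[F]},\qquad \sum_{\text{all }\lambda}(-1)^{\ell(\lambda)}H_\lambda[F]=\frac1{E[F]}.$$
By (a), the relevant right side is $1-p_1$, which vanishes in degrees $n\ge2$.

For (d), take the terms of degree $n$ in
$$E[Lie]=\frac{1-p_2}{1-p_1},\qquad H[Lie^{(2)}]=\prod_{k\ge0}\frac1{1-p_{2^k}},$$
and use $p_1^2-p_2=2e_2$.

Finally, in degree $n\ge2$, the left side of each identity is $\pm f_n$ or $\pm\omega(f_n)$ plus an expression in $f_1,\dots,f_{n-1}$. By induction, each identity has at most one solution $F$. So each identity in the left column is equivalent to $F=Lie$, and each in the right column is equivalent to $F=Lie^{(2)}$. $\blacksquare$

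## 5. A bijective refinement

This section is not needed for the results above. It uses the Chen–Fox–Lyndon theorem [CFL]: every word is uniquely $u=w_1^{a_1}\cdots w_r^{a_r}$, with Lyndon words $w_1>\dots>w_r$ in lexicographic order and integers $a_j\ge1$.

Write each $a_j$ as a sum of distinct powers of two, and cut $w_j^{a_j}$ into the corresponding blocks $w_j^{2^k}$. Let $\beta(u)$ be the partition of $|u|$ formed by the lengths of all the blocks.

**Proposition 4.** *For every partition $\lambda$,*
$$E_\lambda[Lie^{(2)}]=\sum_{u:\ \beta(u)=\lambda}x_u .$$

*Proof.* Call any word $w^{2^k}$, with $w\in\mathcal L$ and $k\ge0$, a block. By (3), $Lie_i^{(2)}$ is the total weight of the blocks of length $i$. Hence $E_\lambda[Lie^{(2)}]$ is the total weight of the sets of distinct blocks whose lengths form $\lambda$.

Binary expansion is a bijection between finite multisets of Lyndon words and finite sets of blocks. The Chen–Fox–Lyndon theorem is a bijection between these multisets and words. Both bijections preserve weight. $\blacksquare$

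For example, the six words of weight $x_1^2x_2^2$ are cut as
$$(1122),\quad(1212),\quad(122)(1),\quad(2)(112),\quad(22)(11),\quad(2)(12)(1).$$
So the coefficient of $x_1^2x_2^2$ in $E_\lambda[Lie^{(2)}]$ is $2,2,1,1,0$ for $\lambda=(4),(3,1),(2,2),(2,1,1),(1^4)$ respectively. This agrees with [S2, Table 1].
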